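# Convergence to the critical front in initiation of cardiac excitation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the threshold between decay and propagation in a simplified model of sodium-driven cardiac fronts. Idris and Biktashev conjectured, on numerical evidence, that threshold solutions approach the slow unstable front. We prove this convergence for every pre-front voltage and all sufficiently slow inactivation, for localized monotone stimuli of any shape and amplitude. We also show that the predicted slow transient is absent for wide rectangular stimuli.

## I. Introduction

A localized stimulus applied to an excitable fiber either dies out or launches a wave. To describe the boundary between these outcomes, one needs to know what happens to the solutions that do neither.

For scalar equations this is well understood. In the bistable case such solutions approach a stationary "critical nucleus" [1,2], and there are general threshold theorems [3–5]. These results rest on the comparison principle.

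The model of cardiac fronts introduced by Biktashev [6] has neither a comparison principle nor a critical nucleus. It has a fast and a slow traveling front, and the slow one is unstable [6,7]. Idris and Biktashev [8] conjectured that the center-stable manifold of this "critical front" separates initiation from decay, and supported the conjecture by simulations. Later work derived approximate initiation criteria by linearizing about critical solutions [9–12]. For the cardiac front, these studies assume that threshold solutions approach the critical solution. We know of no proof of this for any parameter values. A local invariant manifold theorem would not supply one, because a localized stimulus is far from every front.

Here we give a global proof for slow inactivation. The key observation is that a threshold solution must keep the edge of its excited zone where the sodium gates have been closing for a definite time. This leads to a free boundary problem with a delay, which does obey a comparison principle. An analysis of the thin reaction layer then gives exact convergence at finite values of the parameter.

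## II. Simplified cardiac excitation model

The model is
$$E_t=E_{xx}+\Theta(E-1)h,\qquad h_t=(\Theta(-E)-h)/\tau, \tag{1}$$
where $\Theta(y)=1$ for $y>0$ and $\Theta(y)=0$ otherwise. It is posed for $x\ge0$, with
$$E_x(0,t)=0,\qquad E(x,0)=-\alpha+S(x),\qquad h(x,0)=1. \tag{2}$$
The *stimulus* $S\ge0$ is bounded and nonincreasing, and vanishes for $x>x_{\rm stim}$. We extend all functions evenly in $x$.

A solution is any pair satisfying the Duhamel formulas for (1,2). Equations with a Heaviside source can have several solutions [13], so our statements cover all of them. Convergence of solutions means locally uniform convergence of $E$ for $t>0$. Convergence of stimuli means convergence in $L^1$ with uniformly bounded amplitudes.

Put $L=\ln(1+1/\alpha)$. The front speeds solve [6]
$$\frac{\tau}{1+\alpha}=(1+\tau c^2)\,e^{L/(\tau c^2)}. \tag{3}$$
For large $\tau$ there are two positive roots, with $c_+\to(1+\alpha)^{-1/2}$ and $c_-^2\sim L/(\tau\ln\tau)$. As in [8], the front position is defined by $E(x_f(t),t)=0$.

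**Theorem.** *Fix $\alpha>0$ and $0<\eta<1/2$. The following holds for all $\tau\ge\tau_0(\alpha,\eta)$.*

*(a) Every solution with $x_{\rm stim}\le\sqrt\tau$ has exactly one of three behaviors.*

- *Decay: $E\to-\alpha$ uniformly.*
- *Initiation: all limit points of $x_f(t)/t$ lie in $[(1-\eta)c_+,(1+\eta)c_+]$.*
- *Convergence to the critical front: $x_f'(t)\to c_-$, and $(E,h)(x_f(t)+z,t)$ tends to the slow front profile, uniformly on every half-line $z\ge-K$.*

*(b) Among these solutions, decay and initiation are open properties. A solution converging to the critical front is produced by every threshold stimulus, that is, every limit of stimuli giving decay which is also a limit of stimuli giving initiation. Such a solution also occurs in every continuous one-parameter family of stimuli giving both outcomes, in particular among the multiples of any nonzero stimulus.*

*(c) Let $S=E_{\rm stim}\Theta(x_{\rm stim}-x)$ with $x_{\rm stim}>x_*(\alpha)$, where $x_*$ does not depend on $\tau$. All solutions decay if $E_{\rm stim}<1+\alpha$, and all are initiated if $E_{\rm stim}>1+\alpha$. In the second case the edge of the zone $E>1$ advances by at least $c\,\Delta t-C$ in every time interval of length $\Delta t$, with $c,C>0$ depending only on $\alpha$.*

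We work in the units of the slow front. Replace $c_-x$ by $x$ and $c_-^2t$ by $t$, and set
$$N=\frac1{\tau c_-^2},\quad G=(N+1)e^{NL},\quad \theta=e^{-L},\quad u=\frac{E+\alpha}{1+\alpha},\quad g=Gh.$$
By (3), $G=1/((1+\alpha)c_-^2)$, so (1) becomes
$$u_t=u_{xx}+f,\qquad f=g\,\Theta(u-1), \tag{4}$$
$$g(x,t)=Ge^{-Nt}+NG\int_0^te^{-N(t-t')}\Theta(\theta-u(x,t'))\,dt'. \tag{5}$$
Large $\tau$ means large $N$, and $o(1)$ refers to $N\to\infty$. The stimuli in (a) now vanish for $|x|>N^{-1/2}$. The fast speed is $(1+o(1))\sqrt G$. The slow front has speed 1 and profile
$$U(z)=\begin{cases}1+(1-e^{Nz})/N,&z\le0,\\ e^{-z},&z\ge0.\end{cases} \tag{6}$$

We write $\Gamma(x,t)$ for the heat kernel. Solutions of the heat equation are called caloric, and its super- and subsolutions are called super- and subcaloric.

**Lemma 1.** *Every sequence of solutions whose stimuli have bounded amplitudes and widths has a subsequence converging to a solution, with $g\le\liminf g_n$. This remains true if, from some time on, $\Theta(y)$ is replaced by $\Theta_\epsilon(y)=\min(y_+/\epsilon,1)$ with $\epsilon\to0$. In particular, solutions exist.*

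*Proof.* We have $0\le f\le G\min(1,u)$. This gives Gaussian decay in $x$, local $W^{2,1}_p$ bounds and compactness. The limit is caloric where $u<1$, so by analyticity in $x$ the set $\{u=\theta\}$ is null. Hence $g_n\to g$ almost everywhere, and Fatou's lemma gives the pointwise inequality. The limiting source is $g$ on $\{u>1\}$. On $\{u=1\}$ it equals $u_t-u_{xx}$, which vanishes almost everywhere there. ∎

**Lemma 2.** *For $x\ge0$, $\min(u,1)$ is nonincreasing and $g$ is nondecreasing in $x$. The set where $u>1$ is an interval $|x|<s(t)$. While $u(0,t)>\theta$, the equation $u(r(t),t)=\theta$ defines a smooth function $r(t)>0$.*

*Proof.* We use the usual lap number argument [14]. Take $0<\lambda<\min(1,u(0+,0))$ outside a countable exceptional set. There are arbitrarily small $t_0\ge0$ such that $u(\cdot,t_0)-\lambda$ has one sign change, at a point of continuity. Indeed, if the data are continuous at the crossing, take $t_0=0$. If they jump there, take a small $t_0>0$: the jump produces a slope of order $-t^{-1/2}$, while the source changes $u$ by $O(t)$ and $u_x$ by $O(\sqrt t)$.

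Consider a strip $t_0\le t\le t_1$. Every component of $\{u<\lambda\}$ reaches its bottom, because $u$ is supercaloric. So does every component of $\{u>\lambda\}$. Otherwise the maximum principle would prevent $u$ from reaching 1 for a first time in that component, and would then give $u\le\lambda$ there.

If $u(x_1,t_1)<\lambda<u(x_2,t_1)$ with $0\le x_1<x_2$, the two paths to the bottom would have to cross. This proves monotonicity of $\min(u,1)$, and (5) gives that of $g$.

If $u(x_2,t_1)>1$, then $u\ge1$ for $|x|\le x_2$ and $t$ near $t_1$. The strong minimum principle makes this inequality strict. Finally, $u_x<0$ at level $\theta$ by the strong maximum principle. ∎

## III. Initiation and decay

We first show that a strong enough source pushes the excited zone forward.

**Lemma 3.** *There is an absolute constant $R$ with the following property. Let $b,\gamma,\ell>0$ satisfy $\gamma\ell^2\ge R^2b$, and let $s_0=s(t_0)\ge3\ell$. Suppose that $g\ge\gamma$ on $I=[s_0-3\ell,s_0-2\ell]$ for $t_0\le t\le t_0+\ell^2$, and that*
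$$u(x,t_0)\ge1-b\,(1+(x-s_0)/\ell)\qquad(x\ge s_0).$$
*Then $s>s_0-2\ell$ during this time, and $s(t_0+\ell^2)>s_0+2\ell$.*

*Proof.* For $x\in I$ and all $y$ we have $u(y,t_0)\ge1-b(y-x)^2/\ell^2$. As long as $u>1$ on $I$ and $k\le\ell^2$, Duhamel's formula gives
$$u(x,t_0+k)\ge1-2bk/\ell^2+c\gamma k\qquad(x\in I),$$
with an absolute $c>0$. For large $R$, the source on $I$ therefore stays on. The same formula then gives $u(s_0+2\ell,t_0+\ell^2)\ge1-18b+c'\gamma\ell^2>1$. ∎

Put $X=N^{1/4}$.

**Lemma 4 (initiation).** *Let $N$ be large, $\gamma\ge N^3$ and $\ell=R/\sqrt\gamma$. Suppose that for some $x_0\ge0$ and $t_0>0$,*
$$u(x_0+8\ell,t_0)>1,\qquad g(x_0,t_0)>2\gamma,\qquad u(x_0+X,t_0)<\theta/2. \tag{7}$$
*Then the solution is initiated, and*
$$s(t)\ge s(t')+(t-t')/\ell-3\ell\qquad(t_0\le t'\le t). \tag{8}$$

*Proof.* Suppose that $s\ge3\ell$ and $g(s(t)-3\ell,t)\ge1.1\gamma$ on $[t_0,t_1]$. This is true for $t_1=t_0$. Since $g_t\ge-Ng$ and $N\ell^2=o(1)$, Lemma 3 with $b=1$ applies at all these times. Iterating it gives (8) up to $t_1$.

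Hence $s(t)\le p(t):=s(t_1)+3\ell-(t_1-t)/\ell$. Comparison in the region $x\ge p(t)+X$ yields
$$u\le\theta/2+e^{-(x-p(t)-X)/\ell}.$$
So, for $y\ge s(t_1)-X$, we have $u(y,t)<\theta$ whenever $t_0\le t\le t_1-3\ell X$. Thus $g(y,\cdot)$ can decrease only during the last $3\ell X$ units of time, and $N\ell X=o(1)$.

Take $y=s(t_1)-5\ell\ge x_0$. Then $g(y,t_1)\ge1.5\gamma$, and by Lemma 3 our supposition extends to $t_1+\ell^2$. It therefore holds forever. The same bounds show that, for large $t$, we have $0\le r-s\le2X$ and $g\ge(1-o(1))G$ on $y\ge s(t)-X$.

To find the speed, we use the identity $\int_0^\infty\!\int_{ck}^\infty\Gamma(y,k)\,dy\,dk=c^{-2}$. Suppose that $\liminf s/t<c=(1-\eta/2)\sqrt G$. For any $d>0$, there are arbitrarily large times at which $s(t)-ct$ is within $d$ of its running infimum. At such times $s(t-k)\ge s(t)-ck-d$, so
$$1=u(s(t),t)\ge(1-o(1))\,G\iint_{0<k<1,\ ck+d<y<X/2}\Gamma(y,k)\,dy\,dk.$$
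As $d\to0$, the right side tends to $(1-o(1))G/c^2>1$, a contradiction. Running suprema and the bound $f\le G$ give $\limsup s/t\le\sqrt G$ in the same way. ∎

**Lemma 5 (decay).** *Let $0<4\delta\le1-\theta$. Suppose that for some $x_0\ge0$ and $t_0>0$,*
$$u(\cdot,t_0)\le1+\delta,\qquad u(x_0,t_0)\le1-4\delta,\qquad g(x_0,t_0)\le\delta N/2.$$
*Then the solution decays.*

*Proof.* Suppose that $f\le\frac12\delta Ne^{-N(t-t_0)}\Theta(x_0-|x|)$ on $[t_0,t_1]$. During this time the source adds at most $\delta/2$ to $u$. If $u(x,t')\le1-4\delta$ for some $t'\in[t_0,t_1]$, the same is true on a half-line ending at $x$. Hence
$$u(x,t_1)\le\tfrac12(1+\tfrac32\delta)+\tfrac12(1-4\delta)+\tfrac12\delta=1-\tfrac34\delta.$$
This covers all $|x|\ge x_0$, and all points where $g$ has begun to recover.

By uniform continuity, any point with $u>1$ shortly after $t_1$ thus has $|x|<x_0$ and has stayed above $\theta$ since $t_0$. The bound on $f$ therefore extends beyond $t_1$, and so holds forever. It implies $u\to0$ uniformly. ∎

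From now on, (7) is taken with $\gamma=N^3$ and $\ell=RN^{-3/2}$ unless stated otherwise.

**Lemma 6.** *Suppose that (7) never holds, and that $u(x_1,t_1)\le\theta/4$ and $g(x_1,t_1)\ge G/2$ for some $x_1,t_1\ge0$. Let $t_1<t\le t_1+L-3N^{-1}\ln N$ and $x_0\ge\max(0,x_1-X/2)$. Then $g(x_0,t)>2N^3$ implies $s(t)\le x_0+8\ell$.*

*Proof.* Throughout this interval $g(x_1,t)>2N^3$. As long as $s\le x_1+8\ell$, comparison gives
$$u(x_1+X/2,t)\le\frac\theta4+\operatorname{erfc}\frac{X/2-8\ell}{2\sqrt L}<\frac\theta2.$$
If $s$ exceeded $x_1+8\ell$, then (7) would hold at $x_1$ just after the first such time. So the displayed bound holds on the whole interval. It supplies the third condition of (7) for every admissible $x_0$, and the claim follows. ∎

We call a solution with $x_{\rm stim}\le\sqrt\tau$ *critical* if it does not decay and never satisfies (7). Such a solution has $u(0,t)\ge1$ for all $t>0$. Our main task is to show that it converges to (6).

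## IV. Limiting free boundary problem

If $u$ crossed $\theta$ at a given point a time $A$ ago, then $g=(N+1)e^{N(L-A)}$ there. The source is therefore huge for $A<L$ and negligible for $A>L$. This suggests the problem
$$V_t=V_{xx}\quad(x>\rho(t)),\qquad V(\rho(t),t)=1,\qquad V(\rho(t+L),t)=\theta. \tag{9}$$

Let $(V_0,\rho_0)$ be its bounded solution with zero initial data and $\rho_0=0$ on $[0,L]$. It is constructed in time steps of length $L$, starting from $V_0=\operatorname{erfc}(x/2\sqrt t)$. Comparison with translates gives $\partial_xV_0<0<\partial_tV_0$. Hence $r_0(t)=\rho_0(t+L)$ is smooth, with $r_0'>0$, for $t>0$. On $[0,L]$ it is a multiple of $\sqrt t$. We set $V_0=1$ for $|x|\le\rho_0(t)$.

We shall often use the maximum principle without initial data. If $\rho'\ge c_1>0$ throughout the past, it applies on either side of the curve to functions bounded by $C\min(1,e^{-c(x-\rho)})$. The reason is that the heat evolution of this bound from time $t_0$ tends to zero as $t_0\to-\infty$.

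**Lemma 7.** *(i) Suppose that (9) holds for all $t\le0$, with $0<c_1\le\rho'\le c_2$ and $0\le V\le Ce^{-c(x-\rho)}$. Then $\rho'\equiv1$ and $V=e^{-(x-\rho)}$.*

*(ii) As $t\to\infty$, $r_0'(t)\to1$ and $V_0(\rho_0(t)+z,t)\to\min(1,e^{-z})$.*

*Proof.* (i) Comparison gives $V\le1$ and $V_x<0$, so $\rho$ is smooth. Let $q=\sup\rho'$. Then $V(x+qk,t+k)\le V(x,t)$ for $k>0$, so $P=V_t+qV_x\le0$. At $x=\rho(t+L)$ we have $P=(q-\rho'(t+L))V_x$.

Translate along times at which $\rho'(t+L)\to q$, and pass to a limit. In the limit $P$ vanishes at an interior point, and hence at all earlier times. So the limit is $e^{-q(x-\rho)}$ with $\rho'\equiv q$. The last condition in (9) gives $L/q=qL$, so $q=1$. The same argument applies to $\inf\rho'$.

(ii) Drop the subscript 0. The function $V$ is the heat potential of a nonnegative measure on $|x|=\rho(t)$. Since $\Gamma_t+\Gamma_x\ge0$ for large $x$ and bounded $t$, we have $V_t+V_x\ge0$ for $t=2L$ and large $x$. On the remaining compact interval $V_t>0$, including at the boundary by Hopf's lemma.

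We can therefore choose $c_1>0$ such that $P=V_t+c_1V_x\ge0$ at $t=2L$, and $\rho'\ge c_1$ on $[2L,3L]$. On the boundary, $P=(c_1-\rho')V_x$. So $P\ge0$ up to time $3L$, which gives $\rho'\ge c_1$ up to time $4L$, and so on.

Integrating $V_{xx}+c_1V_x\ge0$ from $x$ to infinity gives $-V_x\ge c_1V$. The level $\theta$ stays at least $c_1L$ away from the boundary, so interior estimates bound $V_t$ there, and hence bound $\rho'$. Every limit of translates as $t\to\infty$ thus satisfies the hypotheses of (i). ∎

**Lemma 8.** *Let $v$ be supercaloric near a Lipschitz curve $x=\rho(t)$, caloric off the curve, and bounded on its right. Then $v(\rho(t)-d,t)-v(\rho(t)+d,t)\to0$ as $d\downarrow0$, locally uniformly in $t$.*

*Proof.* Locally, $v$ is a caloric function plus the potential of a nonnegative measure on the curve. For $y=\rho(t)-\rho(t-k)$ we have $\Gamma(y-d,k)/\Gamma(y+d,k)=e^{dy/k}=e^{O(d)}$. So the two values of the potential have ratio $e^{O(d)}$. ∎

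**Proposition 9.** *There are numbers $\eta_N\to0$ such that, for large $N$, every critical solution is bounded and satisfies, for all large $t$,*
$$|r'-1|\le\eta_N,\qquad s\le\rho+\eta_N,\qquad u(\rho(t),t)\ge1-\eta_N, \tag{10}$$
*where $\rho(t)=r(t-L)$. Also $u\le Ce^{-(x-r)/2}$ for $x\ge r$.*

*Proof.* Take any sequence $u_N$ of critical solutions with $N\to\infty$.

*Step 1: passing to a limit.* Say that a curve *fits* the sequence if, locally uniformly, $g_N\to0$ behind it and $g_N/N^3\to\infty$ ahead of it. For fixed $d>0$, formula (5) gives two tests:

- The first property holds where $u_N\ge\theta$ throughout the last $L+d$ units of time.
- The second holds where $t\le L-d$, or where $u_N<\theta$ throughout an interval of length $d$ that ended at most $L-d$ ago.

Suppose that a curve fits, and that Lemma 6 applies with $x_1$ at a bounded distance from it. Then $u_N\le1$ on compact sets ahead of the curve for large $N$. At a point $(x',t')$ of such a set,
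$$\int\Gamma(x'-y,t'-t)\,u_N(y,t)\,dy\le1\qquad(t<t'). \tag{11}$$
So a subsequence converges in distributions to a supercaloric $v\ge0$. Off the curve the sources tend to zero, so the convergence is locally uniform and $v$ is caloric. Ahead of the curve, derivatives also converge and $v\le1$. Wherever the curve is Lipschitz, Lemma 8 shows that $(v-1)_+$ tends to zero on it, and is therefore subcaloric across it.

*Step 2: bounded times.* We claim that $u_N\to V_0$ locally uniformly off the curves $|x|=\rho_0(t)$.

For $t<L$, Lemma 6 with $t_1=0$ and $x_0=x_1=2N^{-1/2}$ gives $s_N=o(1)$. Since $u_N(0,t)\ge1$, comparison from both sides gives $u_N\to\operatorname{erfc}(x/2\sqrt t)$.

Suppose that the claim holds for $t<t_*$, where $t_*\ge L$. Then $r_N\to r_0$ on $(0,t_*)$. For small $k$, comparison with the heat evolution from time $t_*-k$ gives $u_N>\theta$ for $|x|\le\rho_0(t_*+k)$ and $|t-t_*|\le k$. Hence $\rho_0$ fits up to time $t_*+k$. Lemma 6 applies with $t_1=t_*-L/2$ and a large fixed $x_1$, because $s_N$ is bounded up to time $t_1$. Step 1 now gives a limit $v$.

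For $t$ slightly above $L$, use (11) at $(x',t')=(2\rho_0(t),2t-L)$. It gives
$$\int_{|y|<\rho_0(t)}v(y,t)\,dy\le C\sqrt{t-L}.$$
So the mass of the subcaloric function $(v-1)_+$ tends to zero as $t\downarrow L$, and $v\le1$. Since $v(0,t)\ge1$, the strong maximum principle gives $v=1$ behind the curve. By Lemma 8, $v$ also takes the boundary value 1 from the right. Thus $v=V_0$ up to time $t_*+k$, which proves the claim.

*Step 3: bounds for large times.* Fix $k_0<L/8$ such that $\theta^{2/3}\operatorname{erf}(L/(16\sqrt{k_0}))>\theta$. Define $\delta$ by
$$5\delta=\min\Big\{1-\theta,\ \int_0^\infty\Gamma(y+1,k_0/2)(1-e^{-y/2})\,dy\Big\}.$$
Consider the conditions
$$\tfrac34<r'<\tfrac32,\qquad u(r-L/2,t)>\theta^{2/3},\qquad u(r-2L,t)<1+\delta/2. \tag{12}$$
By Lemma 7(ii) and Step 2, there is a large $T$ such that $u_N$ satisfies (12) on any fixed interval $[T-2L,T']$ once $N$ is large. Let $t_N\to\infty$ be any times such that (12) holds on $[T-2L,t_N)$. We claim that on $[T,t_N]$,
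$$u_N\le Ce^{-(x-r_N)/2}\ \ (x\ge r_N),\qquad u_N\le1+\tfrac\delta2+o(1)\ \ (|x|\le r_N-2L). \tag{13}$$

The first bound follows by comparison, since the data at time $T$ have a uniform Gaussian tail. For the second, (12) shows that each point of the region has been above $\theta$ for a time $A\ge4L/3$ with $r_N-|x|\le3A/2+C$. Hence
$$g_N\le(N+1)e^{-NA/4}\le o(1)\,e^{|x|-r_N}.$$
So $1+\delta/2+o(1)(2-e^{x-r_N}-e^{-x-r_N})$ is an upper barrier, and (13) follows.

*Step 4: the limit at large times.* Move the origin to $(r_N(t_N),t_N)$. Along a subsequence, $r_N\to r$ on $t\le0$. Put $\rho(t)=r(t-L)$. By (12) and the choice of $k_0$, we have $u_N(-5L/8,t)>\theta$ for $0\le t\le k_0$, while $\rho(k_0)<-5L/8$. So $\rho$ fits for $t<k_0$. By (13), Lemma 6 applies with $t_1=t-L/2$, and we obtain a limit $v$.

For $0\le t<k_0$, the exponential bound in (13) persists by comparison, with $\rho$ in place of $r_N$. Over the same times, the maximum principle bounds $u_N$ behind the line $x=-2L$, up to $o(1)$, by the larger of $1+\delta/2$ and its values on that line.

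The function $(v-1)_+$ is subcaloric and vanishes for $x\ge\rho(t)$. By (11) and (13), its integrals over unit intervals stay bounded as $t\to-\infty$. Comparison from the remote past shows that it is zero. Hence
$$v\le\min(1,e^{-(x-\rho)/2}).$$

Suppose that $v<1$ at a point behind the curve, at a time $t_0<k_0/2$. Then $v<1$ behind the curve at all later times. By Lemma 2, $f_N$ eventually vanishes on each compact subset of $\mathbb R\times(t_0,k_0)$, so $v$ is caloric there.

Put $t_1=t_0+k_0/2$ and $x_1=\rho(t_1)-1$. The definition of $\delta$ gives $v(x_1,t_1)\le1-5\delta$. For large $N$ we then have $u_N(x_1,t_1)\le1-4\delta$ and $g_N(x_1,t_1)=o(1)$. The bounds above also give $u_N(\cdot,t_1)\le1+\delta$ everywhere. By Lemma 5, $u_N$ decays, a contradiction.

Thus $v=1$ behind the curve for $t<k_0/2$. By Lemma 8, $(v,\rho)$ solves (9), and Lemma 7(i) gives $v=\min(1,e^{-(x-\rho)})$ with $\rho'\equiv1$.

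In particular, (12) holds strictly at $t_N$ for large $N$. So $t_N$ cannot be a first time at which (12) fails, and (12) holds forever. The argument therefore applies to every sequence $t_N\to\infty$, which gives (10). Boundedness follows from (13) and $f\le G$. ∎

## V. Reaction layer

Fix a large $N$ and a critical solution. Let $u$ now denote any limit of its translates $u(r(t_n)+x,t_n+t)$ with $t_n\to\infty$. We shall prove that $u$ is exactly the slow front.

The limit solves (4) and satisfies the bounds of Proposition 9 for all real $t$. It equals the heat potential $\Gamma*f$. The set where $u>1$ is a half-line $x<s(t)$, possibly empty. With $z=x-\rho(t)$, formula (5) gives
$$g=(N+1)e^{N(\rho^{-1}(x)-t)}=(N+1)e^{Nz(1+O(\varepsilon))}\qquad(x\le r(t)), \tag{14}$$
where $\varepsilon=\sup|\rho'-1|\le\eta_N$.

**Lemma 10.** *There are absolute constants $Z$ and $C$ such that $s\le\rho+Z/N$, and $|u-1|\le C/N$ for $z\le Z/N$.*

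*Proof.* First note that
$$|\phi|\le\psi(z)\quad\text{implies}\quad|\partial_x\Gamma*\phi|\le C\|\psi\|_{L^1}. \tag{15}$$
It suffices to bound $\int_0^\infty|\Gamma_x(y+\rho(t)-\rho(t-k),k)|\,dk$ uniformly in $y$. For $k\le1$ the integrand is at most $C(|y|k^{-3/2}+k^{-1/2})e^{-y^2/8k}$. For $k\ge1$ it is at most $Ck^{-1}e^{-(k-k_1)^2/32k}$ for some $k_1\ge0$. Both have uniformly bounded integrals.

Let $Z=\max(K,N\sup(s-\rho))$, where the absolute constant $K\ge6$ is chosen below. Put $a=Z/N$, which is small by (10).

*Upper bound behind the layer.* Split $f$ into its parts in $z\le0$ and in $0<z\le a$. The first part is at most $(N+1)e^{Nz/2}$, so its potential is uniformly Lipschitz by (15). For a source point $y=\rho(t-k)+z'$ with $0<z'\le a$, direct calculation gives
$$\Gamma(\rho(t)-a-y,k)\le e^{2a}\,\Gamma(\rho(t)+a-y,k).$$
Since $u\le1$ at $z=a$, we obtain $u\le1+Ca$ at $z=-a$. Adding the barrier $8N^{-1}(1-e^{Nz/2})$ extends this bound, with a larger $C$, to all $z\le-a$.

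Put $\mu=\sup_t(1-u(\rho(t)-a,t))_+$. Comparison gives
$$u\ge(1-\mu)e^{-2(z+a)}\ \ (z\ge-a),\qquad u\le e^{-(z-a)/2}\ \ (z\ge a). \tag{16}$$

*Bound on $\mu$.* Suppose that $\mu>0$. Choose $t_0$ such that $u(x_1,t_0)\le1-\mu/2$ at $x_1=\rho(t_0)-a$. By monotonicity and (16),
$$1-u(x_1+y,t_0)\ge\mu/4+\tfrac18\min((y-2a)_+,1)\qquad(y>0).$$
While $u(x_1,t)<1$, the source is confined to $z<-a$, where its mass is at most $3e^{-K/2}$. For $k\le1$, Duhamel's formula then gives
$$u(x_1,t_0+k)\le1+Ca-\mu/8-c\sqrt k+3e^{-K/2}\sqrt k,$$
with absolute $C$ and $c$. Choose $K$ so that $3e^{-K/2}\le c/2$.

If $\mu>8Ca$, then $u(x_1,\cdot)$ stays below 1, and is at most $1-c/2$ when $k=1$. By monotonicity, this contradicts (10). Hence $\mu\le8Ca$.

*Bound on $Z$.* Suppose that $Z>K$, and choose $t_0$ with $s(t_0)>\rho(t_0)+a-1/N$. We use Lemma 3, whose proof also applies to a half-line, with
$$\ell=1/N,\qquad\gamma=Ne^{(Z-5)/2},\qquad b=\mu+4a.$$
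By (14) and (16), all its hypotheses hold except possibly $\gamma\ell^2\ge R^2b$. Its conclusion would give $s>\rho+a$ at time $t_0+N^{-2}$, which is impossible. Therefore $e^{(Z-5)/2}\le R^2Nb\le CZ$, so $Z$ is bounded.

Now (15) gives $|u_x|\le C$. The lemma follows on replacing $Z$ by its upper bound. ∎

Set $a=Z/N$, $w(z,t)=u-U(z)$ and $m=\sup_{z\le a,\,t}|w|$. Then $m\le C/N$. With $g_0=(N+1)e^{Nz}$,
$$w_t-w_{zz}-\rho'w_z=(\rho'-1)U'+(g-g_0)\Theta(u-1)+g_0\,[\Theta(u-1)-\Theta(-z)]. \tag{17}$$
For $z\ge a$, the right side is at most $\varepsilon e^{-z}$ in modulus. Comparison gives
$$|w|\le me^{-y/2}+10\varepsilon(e^{-y/2}-e^{-y}),\qquad y=z-a\ge0. \tag{18}$$

**Lemma 11.** *For each $\kappa>0$, we have $m\le\kappa\varepsilon$ once $N$ is large.*

*Proof.* Suppose that $m>\kappa\varepsilon$ along a sequence $N\to\infty$. Put $W=w/m$, $\zeta=Nz$ and $\beta=Nm\le C$, and replace $N^2t$ by $t$. By (18), $W$ is uniformly bounded.

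By (14), the first two terms on the right of (17) become $O(1/N)$ after rescaling, and $O(e^{\zeta/2}/N)$ for $\zeta\le0$. The last term becomes
$$\Phi=(1+1/N)\,\beta^{-1}e^\zeta\,[\Theta(Q_N+\beta W)-\Theta(-\zeta)].$$
Here $Q_N=N(U-1)$ tends to the function $Q$ equal to $1-e^\zeta$ for $\zeta\le0$ and to $-\zeta$ for $\zeta\ge0$.

The term $\Phi$ vanishes unless $\zeta\le Z$ and $|Q_N|\le\beta$. So it is bounded in $L^1(d\zeta)$, and $|\Phi|\le Ce^\zeta$ for $\zeta\le-1$. The first bound makes the functions $W$ equicontinuous. The second gives, by comparison,
$$\sup_{\zeta\le-K}|W|\le\sup_{\zeta=-K}|W|+Ce^{-K/2}.$$
Hence $|W|\ge1/2$ at some point with bounded $\zeta$. After time shifts, a subsequence converges to a bounded nonzero $W$, defined for all real $t$. We may assume that $\beta$ converges too.

*Case $\beta\to0$.* Since $Q_N'(0)=-1$, the two Heaviside functions differ on an interval of signed length $\beta W(0,t)+o(\beta)$. The limiting equation is therefore
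$$W_t=W_{\zeta\zeta}+W(0,t)\,\delta_0(\zeta),$$
where $\delta_0$ is the Dirac mass. The odd part of $W$ is bounded and caloric for all time, so it vanishes. Then $W_\zeta+W/2$ is bounded and caloric for $\zeta>0$, and zero at $\zeta=0$, so it vanishes too. Thus $W$ is a multiple of $e^{t/4-|\zeta|/2}$. Boundedness forces $W=0$, a contradiction.

*Case of a positive limit $\beta$.* As in Lemma 1, $v=Q+\beta W$ solves $v_t=v_{\zeta\zeta}+e^\zeta\Theta(v)$.

The only stationary solution with $v-Q$ bounded is $Q$. Indeed, such a solution is concave, with $v'(-\infty)=0$ and $v'(\infty)=-1$. So $\{v>0\}$ is a left half-line on which $e^\zeta$ has integral 1, namely $(-\infty,0)$.

Interior estimates give $|W_\zeta|\le C/(1+|\zeta|)$. Hence the energy
$$\mathcal E=\int\Big(\tfrac12W_\zeta^2-\beta^{-2}e^\zeta\big[(Q+\beta W)_+-Q_+-\beta W\Theta(-\zeta)\big]\Big)d\zeta$$
is bounded. Multiplying the equation by $W_t$ and a spatial cutoff, and then removing the cutoff, gives
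$$\mathcal E(t_2)+\tfrac12\int_{t_1}^{t_2}\!\!\int W_t^2\,d\zeta\,dt\le\mathcal E(t_1).$$
So all limits as $t\to\pm\infty$ are stationary, and hence zero. By dominated convergence, $\mathcal E(\pm\infty)=0$. Thus $W_t=0$ and $W=0$, again a contradiction. ∎

**Lemma 12.** *For large $N$, we have $\varepsilon=0$ and $u=U(x-\rho(t))$.*

*Proof.* Suppose that $\varepsilon>0$ along a sequence $N\to\infty$. Choose the origin so that $|r'(0)-1|\ge\varepsilon/2$ and $\rho(0)=0$. Along a subsequence, $(\rho(t)-t)/\varepsilon$ tends to a Lipschitz function $Y$.

By (18) and Lemma 11, we may assume that $w/\varepsilon\to W$ for $z>0$, where $|W|\le5ze^{-z/2}$ and
$$W_t=W_{zz}+W_z-Y'e^{-z}.$$
The function $\Omega=e^zW+Y$ solves $\Omega_t=\Omega_{zz}-\Omega_z$ with $\Omega(0,t)=Y(t)$. The maximum principle determines $W$ uniquely, so
$$\Omega(z,t)=\int_0^\infty Y(t-k)\,\nu_z(k)\,dk,\qquad\nu_z(k)=\frac zk\,\Gamma(z-k,k).$$
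Here $\nu_z$ is a probability density with mean $z$.

Linearizing the identity $u(\rho(t+L),t)=\theta$ gives $W(L,t)=\theta\,(Y(t+L)-Y(t))$. Therefore
$$Y(t+L)=\int_0^\infty Y(t-k)\,\nu_L(k)\,dk. \tag{19}$$
The Choquet–Deny theorem [15] states that a bounded function on $\mathbb R$ which equals its convolution with a probability density is constant almost everywhere. So $Y'$ is constant. Equation (19) then gives $LY'=-LY'$, whence $Y=0$ and $W=0$.

Near $(x,t)=(L,0)$, the caloric functions $(u-e^{t-x})/\varepsilon$ thus tend to zero together with their derivatives. It follows that
$$r'(0)-1=-(u_t+u_x)/u_x=o(\varepsilon),$$
a contradiction. Hence $\varepsilon=0$. Lemma 11 then gives $m=0$, and (18) gives $w=0$. ∎

*Proof of the Theorem.* (a) A solution that satisfies (7) is initiated, by Lemma 4. For a critical solution, every limit of translates is the slow front, by Lemma 12. Convergence of $r'$ follows from interior estimates, and convergence of $g$ follows from (5). Monotonicity makes the convergence uniform on half-lines. The three behaviors exclude each other because $c_-/c_+\to0$.

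(b) Decay is equivalent to $u(0,t)<1$ for some $t>0$. By (a), initiation is equivalent to (7). Both conditions are open by Lemma 1.

The set $\Sigma$ of all solutions from a compact path of stimuli is compact. We show that it is connected, following the proof of Kneser's theorem [16]. Follow a given solution up to a time $t'$, and continue with $\Theta_\epsilon$ in place of $\Theta$. As $t'$ decreases from $\infty$ to 0, this joins the solution continuously to the regularized one, which depends continuously on the stimulus.

So any two elements of $\Sigma$ are joined by a path which, by Lemma 1, lies arbitrarily close to $\Sigma$ when $\epsilon$ is small. Hence $\Sigma$ is connected. If it contains both open outcomes, it also contains a critical solution.

By Lemma 1 and openness, a threshold stimulus has a solution that does not decay and a solution that is not initiated. Either one of these is critical, or the preceding argument applies to the constant path.

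Small multiples of a nonzero stimulus decay. Large multiples give $u(1,L/2)>1$, and hence satisfy (7) by Lemma 6.

(c) For $E_{\rm stim}<1+\alpha$ the source never turns on. For $E_{\rm stim}>1+\alpha$, take $\gamma=G/4$, $\ell=2R/\sqrt G$ and $x_*=16R\sqrt{1+\alpha}$. The rescaled width $d$ of the stimulus then exceeds $8\ell$. So (7) holds with $x_0=\max(0,d-9\ell)$ for all small $t_0>0$. Lemma 4 gives initiation, and (8) gives the stated advance, since $\ell$ equals $2R\sqrt{1+\alpha}$ in the original units. ∎

## VI. Discussion

For slow inactivation, the solutions attracted to the slow front are exactly those that neither decay nor initiate a wave, and they separate these two outcomes. This establishes the convergence and separation conjectured in [8] and assumed in [10,11]. The proof also describes the approach to the front. As $\tau\to\infty$, all critical solutions follow the same solution $V_0$ of (9), whatever the shape of the stimulus.

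Part (c) shows that one prediction of [8] needs a qualification. For wide rectangular stimuli the critical curve is exactly flat, and amplitudes arbitrarily close to it produce no slow transient. When $x_*<x_{\rm stim}\le\sqrt\tau$, the critical solution provided by (b) occurs at $E_{\rm stim}=1+\alpha$ itself. There it coexists with a solution that never ignites.

Several questions remain open. Our $\tau_0$ comes from compactness arguments, so the theorem does not settle the value $\tau=8.2$ simulated in [8]. We have not shown that the separating set is a smooth hypersurface, or that each stimulus shape has only one threshold amplitude. For initiated solutions we have bounded the speed, but have not proved convergence to the fast profile.
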